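\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dD}{\mathbb{D}}
\newcommand{\dX}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\liml}{\overset{\mathcal L}{\longrightarrow}}
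\newcommand{\limp}{\overset{\mathbb P}{\longrightarrow}}
\DeclareMathOperator{\tr}{tr}

\title{A Lindeberg--Feller theorem for branching martingales, and\\ bifurcating autoregressive processes under arbitrary selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the central limit theorem for a martingale indexed by a branching population requires no law of large numbers for its bracket. It is enough that Lindeberg's condition hold for lines of descent in place of single terms. This condition is also necessary if the conclusion is to hold for every predictably selected subpopulation. A nonasymptotic version gives a normal approximation for the self-normalized martingale under a mild condition on the extreme eigenvalues of the bracket. We apply it to asymmetric bifurcating autoregressive processes of any order in which cells die according to an unknown rule that may depend on their traits. For stable coefficients and sub-Gaussian noise, least squares inference is valid as soon as the number of divisions is of larger order than the square of the number of generations. This order is optimal.
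\end{abstract}

\section{Introduction}

A bifurcating autoregressive (BAR) process describes how a quantitative trait is transmitted in a population of dividing cells. The founder has label $1$, cell $k$ has daughters $2k$ and $2k+1$, and in the first-order model the traits satisfy
\[
X_{2k}=a_0+a_1X_k+\veps_{2k},\qquad X_{2k+1}=b_0+b_1X_k+\veps_{2k+1}.
\]
The model goes back to Cowan and Staudte \cite{CS}. Guyon \cite{Gu} studied the asymmetric form above in order to detect cellular aging, by testing whether $(a_0,a_1)=(b_0,b_1)$.

Bercu, de Saporta and G\'egout-Petit \cite{BSG} treated models of any order by writing the least squares error as a martingale divided by the design matrix. Their analysis rests on the convergence of the normalized design matrix. Dead or missing cells were then allowed by Delmas and Marsalle \cite{DM} and by de Saporta, G\'egout-Petit and Marsalle \cite{SGM}. There the genealogy is a supercritical Galton--Watson tree whose reproduction law does not involve the traits, and again a law of large numbers comes first. Central limit theorems for more general bifurcating and branching Markov processes \cite{BD,CZ,DH,RSZ} rest on ergodic or spectral properties of the mean semigroup. Such properties are out of reach when survival depends on the trait in an unknown way. This is the relevant situation for aging, where the cells that grow slowly also die more often \cite{St}.

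General martingale theory does not remove the difficulty. The classical theorems ask the normalized bracket to converge in probability \cite{HH}, and convergence in law is not enough \cite{Dv}. In stochastic regression this is the stability condition of Lai and Wei \cite{LW}. Without it least squares can fail to be asymptotically normal, as at a unit root \cite{DF}, and recent work on adaptive designs replaces it by debiased estimators \cite{De,Kh}.

The aim of this paper is to prove that on a branching population no such condition is needed. Here is the simplest case. Suppose that each individual in the first $n$ generations contributes a bounded real term, centered given its ancestry, to a sum $M_n$ with bracket $\br{M_n}$. Then
\begin{equation}\label{simple}
\frac{\br{M_n}}{n^2}\limp\infty\qquad\text{implies}\qquad \frac{M_n}{\sqrt{\br{M_n}}}\liml\cN(0,1),
\end{equation}
whatever the state space and the reproduction mechanism. The bracket need not have a limit, or even a deterministic order of magnitude. The general principle is that the negligible objects in a central limit theorem on a tree are the lines of descent. We turn it into a theorem of Lindeberg--Feller type and a multivariate nonasymptotic bound. We then apply it to BAR processes under arbitrary selection and to unit roots on arbitrary trees. We know of no earlier result of this kind.

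The proof uses Stein's method in its generator form \cite{Go}. As under local dependence \cite{ChS}, we delete whatever depends on a given term, which here is a whole subtree. Stein's method was applied to ergodic branching processes in \cite{CZ}, and integration by parts is a known route to mixed normal limits \cite{NNP}. The use of $\log\det$ as a potential comes from \cite{LW}. The new step is a summation by parts along the tree. It replaces each term by the sum along its ancestral line and leaves second differences at the branch points, whose total is bounded independently of the tree.

Sections~\ref{model} and~\ref{LS} present the model and the estimators, and Section~\ref{mart} defines branching martingales. The main results are stated in Section~\ref{results}. Section~\ref{ibp} establishes the key formula, and Sections~\ref{pf1} to~\ref{pf3} deduce the theorems. Technical estimates and the optimality example are in the appendices.

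\section{Bifurcating autoregressive processes with selection}\label{model}

Fix $p\ge1$ and deterministic initial traits $X_1,\dots,X_{2^p-1}$. Write $[x]$ for the integer part of $x$. For $k\ge 2^{p-1}$, let $\dX_k=(X_k,X_{[k/2]},\dots,X_{[k/2^{p-1}]})^t$ and $Y_k=(1,\dX_k^t)^t$. The asymmetric BAR($p$) process is defined by
\begin{equation}\label{bar}
X_{2k}=a^tY_k+\veps_{2k},\qquad X_{2k+1}=b^tY_k+\veps_{2k+1},
\end{equation}
with $a=(a_0,\dots,a_p)^t$ and $b=(b_0,\dots,b_p)^t$. We put $\theta=(a^t,b^t)^t$ and $V_k=(\veps_{2k},\veps_{2k+1})^t$. Let $A$ and $B$ be the companion matrices with first rows $(a_1,\dots,a_p)$ and $(b_1,\dots,b_p)$. Their joint spectral radius is
\[
\varrho=\lim_{j\to\infty}\max\big\{\|A_1\cdots A_j\|^{1/j}:A_i\in\{A,B\}\big\}.
\]

The recursion defines a trait for every label, but only some cells are born. We write $\delta_k=1$ if cell $k$ is born and divides, in which case the traits of both daughters are recorded. Otherwise $\delta_k=0$. We make two hypotheses.
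\begin{description}
\item[(H.1)] All the randomness comes from independent random elements $(\omega_k)_{k\ge1}$, and $V_k$ is a function of $\omega_k$. The $V_k$ have a common centered law with positive definite covariance matrix $\Gamma$, and both marginals of this law are atomless.
\item[(H.2)] We have $\delta_k=1$ for $k<2^p$. For $k\ge2^p$, we have $\delta_k\le\delta_{[k/2]}$, and $\delta_k$ is a $\{0,1\}$-valued function of the $\omega_j$ attached to the strict ancestors of $k$.
\end{description}
The fate of a cell may thus depend in any way on its label, its own trait, the traits of its sister and ancestors, and additional inherited randomness. The rule is not known to the statistician.

\section{Least-squares estimation}\label{LS}

The divisions seen up to generation $n$ are indexed by $\dD_n=\{k:2^{p-1}\le k<2^n,\ \delta_k=1\}$. Set
\[
N_n=|\dD_n|,\qquad S_n=\sum_{k\in\dD_n}Y_kY_k^t,\qquad M_n=\sum_{k\in\dD_n}V_k\otimes Y_k .
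\]
When $S_n$ is invertible, the least squares estimator is
\[
\wh\theta_n=(\rI_2\otimes S_n^{-1})\sum_{k\in\dD_n}(X_{2k},X_{2k+1})^t\otimes Y_k=\theta+(\rI_2\otimes S_n^{-1})M_n .
\]
We estimate $\Gamma$ by $\wh\Gamma_n=N_n^{-1}\sum_{k\in\dD_n}\wh V_k\wh V_k^t$, where $\wh V_k$ is the residual of (\ref{bar}) at $\wh\theta_n$. These estimators take no account of the selection.

\section{Martingale approach}\label{mart}

Let $\cT$ be a finite rooted tree. We write $v\le u$ when $v$ lies on the path from the root to $u$, and $u^-$ for the parent of $u$. Quantities indexed by the parent of the root are zero. Attach independent random elements $\omega_u$ to the vertices and let $\cA_u=\sigma(\omega_v:v<u)$.

A \emph{branching martingale} is a family $(\xi_u)_{u\in\cT}$ of square integrable vectors of $\dR^d$ such that $\xi_u$ is a function of $(\omega_v)_{v\le u}$ and $\dE[\xi_u|\cA_u]=0$. Its sum and bracket are
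\[
M=\sum_u\xi_u,\qquad \br M=\sum_uQ_u,\qquad\text{where } Q_u=\dE[\xi_u\xi_u^t|\cA_u].
\]
An ordering of $\cT$ is \emph{admissible} if each vertex comes after its ancestors. In any such ordering, the $\xi_u$ are martingale differences with conditional covariances $Q_u$.

The tree $\cT$ is only a frame, since an individual that is never born receives $\xi_u=0$. The definition therefore covers branching Markov chains with trait-dependent and time-dependent reproduction. Unbounded offspring numbers are reached by restricting to a finite part of the Ulam--Harris tree that contains the sample with high probability. In the BAR model, $\xi_k=\delta_kV_k\otimes Y_k$ for $2^{p-1}\le k<2^n$, and $\xi_k=0$ for smaller $k$, is a branching martingale with sum $M_n$ and bracket $\Gamma\otimes S_n$.

A \emph{selection} is a family $\chi=(\chi_u)$ of $\cA_u$-measurable variables with values in $\{0,1\}$. It gives a new branching martingale $(\chi_u\xi_u)$, whose sum is denoted by $M^\chi$.

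The contributions of the lines of descent are measured by
\[
P_u=\sum_{v\le u}\xi_v,\qquad P_u^*=\max_{v\le u}|P_v|,\qquad R=\max_u|P_u|,
\]
and by the \emph{lineage Lindeberg sum}
\[
\Lambda(\tau)=\sum_u\lambda_u,\qquad \lambda_u=\dE\big[|\xi_u|^2\ind_{\{P_u^*>\tau\}}\big|\cA_u\big],\qquad \tau>0 .
\]
Independent summands correspond to a tree of height one with a trivial root. Then $\Lambda(\tau)$ is the usual Lindeberg sum.

\begin{Lemma}\label{lemR}
For all $\tau>0$, $\dP(\Lambda(\tau)>\tau^2)\le5\,\dE[R^2]/\tau^2$.
\end{Lemma}
\begin{proof}
In an admissible ordering, stop at the first vertex $\sigma$ with $|P_\sigma|>\tau$, if there is one. Up to and including $\sigma$, the event $\{P_u^*>\tau\}$ coincides with $\{u=\sigma\}$. The stopped sum of the $\lambda_u$ therefore has expectation $\dE[|\xi_\sigma|^2;R>\tau]\le4\dE[R^2]$. It equals $\Lambda(\tau)$ on $\{R\le\tau\}$. Apply Markov's inequality to this sum and to $R^2$.
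\end{proof}

\section{Main results}\label{results}

In a sequence of branching martingales, the tree and all the laws may depend on $n$, while $d$ is fixed. No relation between the rows is assumed. We denote by $G$ a standard Gaussian vector independent of everything else. Consider the \emph{lineage Lindeberg condition}
\begin{equation}\label{L}
\Lambda_n(\tau)\limp0\qquad\text{for every }\tau>0.\tag{L}
\end{equation}
We call the sequence \emph{asymptotically mixed normal} if, for every $t\in\dR^d$ and every bounded continuous $g$,
\begin{equation}\label{MN}
\dE\Big[\Big(e^{i\,t\cdot M_n}-e^{-t^t\br{M_n}t/2}\Big)g(\br{M_n})\Big]\longrightarrow0.\tag{MN}
\end{equation}
When the brackets are tight, this means that $(M_n,\br{M_n})\liml(S^{1/2}G,S)$ along any subsequence on which $\br{M_n}\liml S$.

\begin{Theorem}\label{thLF}
Consider a sequence of branching martingales.
\begin{itemize}
\item[(a)] If $(\br{M_n})$ is tight, then {\rm(L)} implies {\rm(MN)}. If $(\br{M_n}^{-1})$ is tight as well, then $\br{M_n}^{-1/2}M_n\liml\cN(0,\rI_d)$.
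\item[(b)] Assume that $\max_u\tr Q_{n,u}\limp0$ and that the variables $(\tr\br{M_n})^2$ are uniformly integrable. Then {\rm(MN)} holds for every sequence of selections if and only if {\rm(L)} holds for every sequence of selections.
\end{itemize}
\end{Theorem}

The second theorem dispenses with normalizing sequences and tightness. Call a smooth real function $g$ on the positive definite matrices \emph{regular} if, for $0\le j\le5$ and all symmetric $y_1,\dots,y_j$,
\[
|D^jg(s)[y_1,\dots,y_j]|\le\prod_{i=1}^j\|s^{-1/2}y_is^{-1/2}\| .
\]
The main example is $g=1$. Throughout, $s^{1/2}$ is the symmetric square root.

\begin{Theorem}\label{thSN}
Let $\beta>2$ and $\varphi\in C_c^\infty(\dR^d)$. There is a constant $C$, depending only on $(d,\beta,\varphi)$, such that for every branching martingale, every regular $g$, every $\tau>0$ and every $K\ge1$,
\begin{multline}\label{bound}
\Big|\dE\Big[\big(\varphi(\br M^{-1/2}M)-\dE\varphi(G)\big)g(\br M)\Big]\Big|\\
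\le C\bigg(\frac1{\sqrt K}+\dP\big(\Lambda(\tau)>\tau^2\big)+\dP\Big(\lambda_{\min}<K\tau^2\log^\beta\big(e+\lambda_{\max}/\tau^2\big)\Big)\bigg).
\end{multline}
Here $\lambda_{\min}$ and $\lambda_{\max}$ are the extreme eigenvalues of $\br M$, and the integrand is $0$ when $\br M$ is singular. In particular, if a sequence of branching martingales satisfies $\dE[R_n^2]\le r_n^2$ with $r_n>0$, and
\begin{equation}\label{eig}
\frac{\lambda_{\min}(\br{M_n})/r_n^2}{\log^\beta\big(e+\lambda_{\max}(\br{M_n})/r_n^2\big)}\limp\infty,
\end{equation}
then $\br{M_n}^{-1/2}M_n\liml\cN(0,\rI_d)$.
\end{Theorem}

\begin{Remark}
Condition (\ref{eig}) resembles the condition $\log\lambda_{\max}=o(\lambda_{\min})$ under which Lai and Wei \cite{LW} obtain consistency. Here a condition of this type gives normality. For $d=1$ it reduces to $\br{M_n}/r_n^2\to\infty$, which proves (\ref{simple}). The score of a smooth parametric model for the transitions of a branching Markov chain is a branching martingale, and its bracket is the conditional Fisher information. So (\ref{eig}) also yields the chi-square limit of the score statistic with no ergodicity assumption. We do not claim that the power of the logarithm is optimal.
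\end{Remark}

We return to the BAR process. Let $Z_n$ be one plus the largest absolute value of a trait recorded up to generation $n$, initial traits included. The noise is called \emph{sub-Gaussian} if $\dE\exp(\gamma|V_k|^2)<\infty$ for some $\gamma>0$.

\begin{Theorem}\label{thBAR}
Assume {\rm(H.1)} and {\rm(H.2)}. Let $\cE\in\sigma(\omega_k:k\ge1)$ have positive probability, and suppose that one of the following holds under $\dP(\cdot|\cE)$:
\begin{itemize}
\item[(i)] $\varrho<1$, the noise is sub-Gaussian, and $N_n/n^2\limp\infty$;
\item[(ii)] $\theta$ is arbitrary, the noise is sub-Gaussian, the traits of the dividing cells are bounded by a constant, and $N_n/n^2\limp\infty$;
\item[(iii)] $\theta$ is arbitrary and $N_n/(n^2z_n^7)\limp\infty$, where $z_n=(\dE Z_n^4)^{1/4}$.
\end{itemize}
The conditions on the noise and on the bounded traits, and the definition of $z_n$, refer to the original law $\dP$. Then, under $\dP(\cdot|\cE)$, the estimators $\wh\theta_n$ and $\wh\Gamma_n$ converge in probability to $\theta$ and $\Gamma$, and
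\begin{equation}\label{wald}
\big(\wh\Gamma_n^{-1/2}\otimes S_n^{1/2}\big)(\wh\theta_n-\theta)\liml\cN(0,\rI_{2p+2}).
\end{equation}
Moreover, for every nonzero $c\in\dR^{2p+2}$,
\begin{equation}\label{tstat}
\frac{c^t(\wh\theta_n-\theta)}{\big(c^t(\wh\Gamma_n\otimes S_n^{-1})c\big)^{1/2}}\liml\cN(0,1).
\end{equation}
\end{Theorem}

\begin{Remark}
By (\ref{wald}), under the hypothesis $a=b$ of no aging,
\[
\frac{(\wh a_n-\wh b_n)^tS_n(\wh a_n-\wh b_n)}{(1,-1)\,\wh\Gamma_n\,(1,-1)^t}\liml\chi^2_{p+1},
\]
whatever the selection rule. If $\varrho\le1$ and the noise has a moment of order $q\ge4$, then $z_n\le2^{n/q+o(n)}$. Case (iii) then covers any growth $N_n\ge\mu^n$ with $\mu>2^{7/q}$, unit roots included. For the complete tree, the eight moments used in \cite{BSG} suffice. On the other hand, (H.1) requires i.i.d.\ atomless noise, which \cite{BSG} does not. Divisions with a single recorded daughter, as in \cite{SGM}, also lead to branching martingales, but we do not work out that variant.
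\end{Remark}

The threshold $n^2$ cannot be replaced by any constant multiple of $n^2$.

\begin{Proposition}\label{prSharp}
Let $p=1$ and $\theta=0$, with standard Gaussian noise. For every integer $m\ge1$ there is a rule satisfying {\rm(H.2)} for which $N_n/n^2$ converges in law to a positive variable $\cI_m$, while $(\rI_2\otimes S_n^{1/2})(\wh\theta_n-\theta)$ does not converge in law to $\cN(0,\rI_4)$. Moreover $2^{-m}\cI_m\limp1/4$ as $m\to\infty$.
\end{Proposition}

Our last result shows that a small amount of branching removes the unit root problem.

\begin{Corollary}\label{corTree}
Let $\cT_n$ be any finite rooted trees, of heights $h_n\ge1$, and write $|u|$ for the depth of $u$. Let $X_u=\vartheta_nX_{u^-}+\veps_u$, with $|\vartheta_n|\le1$ and independent $\cN(0,1)$ noise. If $h_n^{-2}\sum_{u\in\cT_n}|u|\to\infty$, then the least squares estimator satisfies
\[
\Big(\sum_uX_{u^-}^2\Big)^{1/2}(\wh\vartheta_n-\vartheta_n)\liml\cN(0,1).
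\]
\end{Corollary}

For a path, $h_n^{-2}\sum_u|u|$ tends to $1/2$, and the limit at $\vartheta_n=1$ is the non-normal law of Dickey and Fuller \cite{DF}.

\section{An integration by parts formula}\label{ibp}

We work with functions of $(m,s)$, where $m\in\dR^d$ and $s$ is positive definite. A direction $z=(x,y)$, with $x\in\dR^d$ and $y$ symmetric, is measured by
\[
|z|_s=|s^{-1/2}x|+\|s^{-1/2}ys^{-1/2}\|.
\]
Fix $\alpha>1$ and put $\kappa(s)=(1+\log\det s)^{-\alpha}$ for $s\succeq\rI$. Both $|z|_s$ and $\kappa(s)$ decrease as $s$ increases. For a smooth function $\Phi$ with values in a Euclidean space, let $\|\Phi\|_k$ be the smallest constant such that
\[
|D^j\Phi(m,s)[z_1,\dots,z_j]|\le\|\Phi\|_k\,\kappa(s)\prod_{i=1}^j|z_i|_s\qquad(0\le j\le k,\ m\in\dR^d,\ s\succeq\rI).
\]
In this section, constants depend only on $d$ and $\alpha$.

\begin{Proposition}\label{prIBP}
Let $(\xi_u)$ be a branching martingale with $R\le\epsilon\le1/2$ a.s., and let $\Sigma=\rI+\br M$. Let $F(m,s)$ be a smooth $\dR^d$-valued function whose Jacobian matrix $H=D_mF$ is symmetric. Then
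\[
\Big|\dE\big[M\cdot F(M,\Sigma)-\tr\big(\br M H(M,\Sigma)\big)\big]\Big|\le C\epsilon\|F\|_5 .
\]
\end{Proposition}

By inserting vertices with $\xi_u=0$ and trivial $\omega_u$, we may assume that every vertex $u$ is a leaf or has exactly two children $u0$ and $u1$. Note that $|\xi_u|\le2\epsilon\le1$, so that $\tr Q_u\le1$. Let $T_u=\sum_{v\ge u}Q_v$.

Denote by $(M^{(u)},\Sigma^{(u)})$ the pair $(M,\Sigma)$ after deletion of the terms indexed by $v\ge u$. Denote by $(M^{[u]},\Sigma^{[u]})$ the pair after deletion of those indexed by $v>u$. They are measurable with respect to $\cF_{(u)}=\sigma(\omega_v:v\not\ge u)$ and $\cF_{[u]}=\sigma(\omega_v:v\not>u)$ respectively. By independence,
\begin{equation}\label{cond}
\dE[\xi_u|\cF_{(u)}]=0,\qquad\dE[\xi_u\xi_u^t|\cF_{(u)}]=Q_u .
\end{equation}
We write $\Phi$, $\Phi^{(u)}$ and $\Phi^{[u]}$ for the values of a function at these three pairs. For an internal vertex, set
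\[
\Box_u\Phi=\Phi-\Phi^{(u0)}-\Phi^{(u1)}+\Phi^{[u]},\qquad
b_u=\kappa(\Sigma^{[u]})\prod_{i=0,1}\Big(1\wedge\tr\big((\Sigma^{[u]})^{-1}T_{ui}\big)\Big).
\]
Both are zero at a leaf. Finally, set $a_u=\kappa(\Sigma^{(u)})\tr\big((\Sigma^{(u)})^{-1}Q_u\big)$.

\begin{Lemma}\label{lemSum}
For any chain $\rI\preceq s_0\preceq s_1\preceq\cdots$,
\begin{equation}\label{chain}
\sum_j\kappa(s_j)\Big(1\wedge\tr\big(s_j^{-1}(s_{j+1}-s_j)\big)\Big)\le C .
\end{equation}
Moreover, $\sum_u(a_u+b_u)\le C$ a.s.
\end{Lemma}
\begin{proof}
Let $x_j=\log\det s_j$. Since $e^{x_{j+1}-x_j}\ge1+\tr(s_j^{-1}(s_{j+1}-s_j))$, the $j$th term of (\ref{chain}) is at most
\[
2(1+x_j)^{-\alpha}\big(1\wedge(x_{j+1}-x_j)\big)\le2^{\alpha+1}\int_{x_j}^{x_{j+1}}(1+x)^{-\alpha}dx .
\]
This proves (\ref{chain}).

Let $\ell_u=\tr(\Sigma^{-1}T_u)$. Call $u$ light if $\ell_u\le1/2$, and heavy otherwise. If $u$ is light, then $T_u\preceq\Sigma/2$, so $\Sigma^{[u]}\succeq\Sigma^{(u)}\succeq\Sigma/2$. Hence $a_u\le2\tr(\Sigma^{-1}Q_u)$ and $b_u\le4\ell_{u0}\ell_{u1}$. The numbers $\tr(\Sigma^{-1}Q_v)$ add up to at most $d$, and two given vertices are separated by at most one branch point. So $\sum_u\ell_{u0}\ell_{u1}\le d^2/2$, and the light vertices contribute at most $2d+2d^2$.

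There are fewer than $2d$ heavy vertices without a heavy child, because their subtrees are disjoint. The heavy vertices are thus covered by fewer than $2d$ paths from the root to a leaf. Along such a path $u_0<u_1<\cdots$, we have the chain
\[
\Sigma^{(u_0)}\preceq\Sigma^{[u_0]}\preceq\Sigma^{(u_1)}\preceq\Sigma^{[u_1]}\preceq\cdots .
\]
Its increments are alternately $Q_{u_j}$ and $T_v$, where $v$ is the sibling of $u_{j+1}$. The corresponding terms of (\ref{chain}) dominate $a_{u_j}$ and $b_{u_j}$.
\end{proof}

\begin{Lemma}\label{lemBox}
We have $\dE\big|\dE[\Box_u\Phi|\cF_{[u]}]\big|\le C\|\Phi\|_4\,\dE b_u$.
\end{Lemma}
\begin{proof}
We begin with a bound for a single martingale. Fix $s\succeq\rI$. Let $\psi(x,y)$ be defined for $y\succeq0$ and satisfy $|D^j\psi[z_1,\dots,z_j]|\le\prod_i|z_i|_s$ for $j=0,1,2$. Let $(L_k)$ be a square integrable martingale with finitely many steps, started at $0$, with terminal value $L$ and terminal bracket $T$. We claim that
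\begin{equation}\label{one}
|\dE\psi(L,T)-\psi(0,0)|\le\tfrac72\,\dE\big[1\wedge\tr(s^{-1}T)\big].
\end{equation}
Let $\beta_k=\tr(s^{-1}\br L_k)$, which is predictable. By Taylor's formula, to first order in $y$ and second order in $x$, the conditional mean of the $k$th increment of $\psi(L_k,\br L_k)$ has norm at most $\frac32(\beta_k-\beta_{k-1})$. Stop at the last $k$ with $\beta_k\le1$. The stopped process contributes at most $\frac32\dE[1\wedge\tr(s^{-1}T)]$. Undoing the stopping costs at most $2\dP(\tr(s^{-1}T)>1)$. This gives (\ref{one}).

Now condition on $\cF_{[u]}$ and write $(m,s)=(M^{[u]},\Sigma^{[u]})$. The subtrees of $u0$ and $u1$ carry independent martingales, with terminal values $L^0,L^1$ and brackets $T_{u0},T_{u1}$. In the rest of the proof, expectations are conditional. Define
\[
\psi(x,y)=\dE\big[\Phi(m+x+L^1,s+y+T_{u1})-\Phi(m+x,s+y)\big].
\]
Apply (\ref{one}) to $\Phi$ and to its derivatives of orders one and two, and use the monotonicity of $\kappa(s)$ and $|z|_s$. For $j\le2$ we get
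\[
|D^j\psi[z_1,\dots,z_j]|\le\tfrac72\|\Phi\|_4\,\kappa(s)\,\dE\big[1\wedge\tr(s^{-1}T_{u1})\big]\prod_i|z_i|_s .
\]
Since $\dE[\Box_u\Phi]=\dE\psi(L^0,T_{u0})-\psi(0,0)$, a second application of (\ref{one}) and the independence of the two subtrees finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prIBP}]
We may assume that $\|F\|_5=1$. Then $\|H\|_4\le C$, because $|s^{-1/2}x|\le|x|$ for $s\succeq\rI$. Matrices are given the Frobenius inner product.

We first sum by parts on the tree. For any family $(J_u)$,
\begin{align*}
\sum_u(J_u-J_{u^-})\cdot(\Phi-\Phi^{(u)})
&=\sum_uJ_u\cdot\Big(\Phi-\Phi^{(u)}-\sum_{v:\,v^-=u}(\Phi-\Phi^{(v)})\Big)\\
&=\sum_uJ_u\cdot\big(\Phi^{[u]}-\Phi^{(u)}-\Box_u\Phi\big).
\end{align*}
Taylor's formula and (\ref{cond}) give
\[
\dE\big|\Phi^{[u]}-\Phi^{(u)}-(D_m\Phi)^{(u)}[\xi_u]\big|\le\tfrac32\|\Phi\|_2\,\dE a_u .
\]
If $J_u$ is $\cF_{[u]}$-measurable and $|J_u|\le\epsilon$, Lemmas~\ref{lemSum} and~\ref{lemBox} therefore yield
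\begin{equation}\label{abel}
\sum_u\dE\big[(J_u-J_{u^-})\cdot(\Phi-\Phi^{(u)})\big]=\sum_u\dE\big[J_u\cdot(D_m\Phi)^{(u)}[\xi_u]\big]+O(\epsilon\|\Phi\|_4).
\end{equation}

\emph{Step 1.} Take $J_u=P_u$ and $\Phi=F$. By (\ref{cond}), $\dE[\xi_u\cdot F^{(u)}]=0$ and $\dE[P_u\cdot H^{(u)}\xi_u]=\dE\tr(Q_uH^{(u)})$. Hence
\begin{equation}\label{step1}
\dE[M\cdot F]=\sum_u\dE\tr(Q_uH^{(u)})+O(\epsilon).
\end{equation}

\emph{Step 2.} Take $J_u=P_uP_u^t$ and $\Phi=H$. Put $\overline P_u=P_u+P_{u^-}$, so that $(J_u-J_{u^-})\cdot y=\overline P_u\cdot y\xi_u$ for every symmetric $y$. On the right side of (\ref{abel}), the part $J_{u^-}$ of $J_u$ contributes zero by (\ref{cond}). The part $J_u-J_{u^-}$ contributes
\[
\dE\big[\overline P_u\cdot(D_m^2F)^{(u)}[\xi_u,\xi_u]\big],
\]
whose absolute value is at most $2\epsilon\,\dE a_u$. The right side is thus $O(\epsilon)$. On the left side, $\dE[\overline P_u\cdot H^{(u)}\xi_u]=\dE\tr(Q_uH^{(u)})$. We obtain
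\begin{equation}\label{step2}
\sum_u\dE\tr(Q_uH^{(u)})=\dE\sum_u\overline P_u\cdot H\xi_u+O(\epsilon)=\dE\tr(\br MH)+\dE\tr(HU)+O(\epsilon),
\end{equation}
where $U=\sum_u(\xi_u\overline P_u^{\,t}-Q_u)$.

\emph{Step 3.} Number the vertices in an admissible order and let $\Sigma_k=\rI+Q_1+\dots+Q_k$. Each column $U^i$ of $U$ is a sum of martingale differences whose conditional covariances are dominated by $4\epsilon^2Q_k$. The matrices $\kappa(\Sigma_k)^2\Sigma_k^{-1}$ are predictable and decreasing. By induction on $k$, and then by (\ref{chain}),
\[
\dE\big[\kappa(\Sigma)^2|\Sigma^{-1/2}U^i|^2\big]\le4\epsilon^2\,\dE\sum_k\kappa(\Sigma_k)^2\tr(\Sigma_k^{-1}Q_k)\le C\epsilon^2 .
\]
As $|HU^i|\le\kappa(\Sigma)|\Sigma^{-1/2}U^i|$, we get $\dE|\tr(HU)|\le C\epsilon$. Together with (\ref{step1}) and (\ref{step2}), this proves the proposition.
\end{proof}

The next lemma reduces the general case to that of bounded lines. It has to do so without destroying the independence of the subtrees.

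\begin{Lemma}\label{lemTrunc}
For every branching martingale and every $\tau>0$, there is a branching martingale $(\xi'_u)$ with $R'\le4\tau$ a.s.\ and the following properties. With $\Omega_\tau=\{\Lambda(\tau)\le\tau^2\}$, we have $\dE[|M-M'|^2;\Omega_\tau]\le\tau^2$, and on $\Omega_\tau$,
\begin{equation}\label{mink}
\big|(x^t\br Mx)^{1/2}-(x^t\br{M'}x)^{1/2}\big|\le\tau|x|\qquad(x\in\dR^d).
\end{equation}
\end{Lemma}
\begin{proof}
Let $\chi_u$ be the indicator of $\{P^*_{u^-}\le\tau,\ \sum_{v\le u}\lambda_v\le\tau^2\}$. It is $\cA_u$-measurable and nonincreasing along lines of descent. Put
\[
\mu_u=\dE[\xi_u\ind_{\{|\xi_u|\le2\tau\}}|\cA_u],\qquad\xi'_u=\chi_u\big(\xi_u\ind_{\{|\xi_u|\le2\tau\}}-\mu_u\big).
\]
Since $|\xi_u|>2\tau$ implies $P_u^*>\tau$, and $\xi_u$ is centered, we have $|\mu_u|\le\lambda_u/(2\tau)$. If $\chi_u=1$, then $|\xi_v|\le2\tau$ for all $v<u$, so
\[
|P'_u|\le|P_{u^-}|+2\tau+\sum_{v\le u}|\mu_v|\le4\tau .
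\]
If $\chi_u=0$, then $P'_u=P'_{u^-}$. Thus $R'\le4\tau$.

On $\Omega_\tau$, $\chi_u$ is the indicator of $\{P_{u^-}^*\le\tau\}$. Whether it is $0$ or $1$, we have $\dE[|\xi_u-\xi'_u|^2|\cA_u]\le\lambda_u$. Hence $\tr\br{M-M'}\le\tau^2$ on $\Omega_\tau$, and (\ref{mink}) is Minkowski's inequality. The moment bound follows by stopping $M-M'$, in an admissible order, just before the trace of its bracket exceeds $\tau^2$.
\end{proof}

\section{Proof of Theorem~\ref{thLF} and Corollary~\ref{corTree}}\label{pf1}

\begin{proof}[Proof of part (a)]
By (L), there is a sequence $\tau_n\to0$ with $\dP(\Lambda_n(\tau_n)>\tau_n^2)\to0$. By Lemma~\ref{lemTrunc} and tightness, truncation at level $\tau_n$ changes $M_n$ and $\br{M_n}$ by quantities that tend to zero in probability. We may therefore assume that $R_n\le4\tau_n$. By tightness again, it suffices to prove (MN) for $g\in C_c^\infty$.

For $x\in[0,1]$, define
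\[
E_x(m,s)=\exp\Big(ix\,t\cdot m+\frac{x^2-1}2\,t^t(s-\rI)t\Big)g(s-\rI),\qquad F_x=tE_x .
\]
Then $D_mF_x=ix\,tt^tE_x$ is symmetric, and the real and imaginary parts of $F_x$ have bounded norms $\|\cdot\|_5$, uniformly in $x$. With $\Sigma_n=\rI+\br{M_n}$, Proposition~\ref{prIBP} gives
\[
\frac d{dx}\dE E_x(M_n,\Sigma_n)=i\,\dE\big[M_n\cdot F_x-\tr(\br{M_n}D_mF_x)\big]=O(\tau_n).
\]
Integrating over $[0,1]$ proves (MN). The last assertion follows from the continuous mapping theorem along subsequences.
\end{proof}

\begin{proof}[Proof of part (b)]
One implication is part (a). Conversely, suppose that (MN) holds for all selections. The assumptions are inherited by selections, so it is enough to prove (L) for the original martingales. We omit the index $n$ and fix a unit vector $e$.

\emph{Step 1: single terms.} Let $\phi(x)=x^2-1+e^{-x^2}$. Then $\phi(x)\le x^4/2$ and $\phi''(x)\ge1\wedge x^2$. For given $x$ and $y$, we have $|x+ry|\ge|y|/8$ for all $r$ in a subset of $[0,1/2]$ of measure at least $1/4$. Taylor's formula thus gives
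\[
\phi(x+y)-\phi(x)-\phi'(x)y\ge c\,(y^2\wedge y^4),\qquad c=1/512 .
\]
Consequently $\dE\phi(e\cdot M^\chi)\ge c\sum_u\dE[\chi_u\zeta_u]$, where $\zeta_u=(e\cdot\xi_u)^2\wedge(e\cdot\xi_u)^4$.

Let $\sigma_\chi^2=e^t\br{M^\chi}e$. Since $\dE(e\cdot M^\chi)^2=\dE\sigma_\chi^2$, property (MN) gives
\[
\dE\phi(e\cdot M^\chi)=\dE\phi(\sigma_\chi\,e\cdot G)+o(1)\le\tfrac32\dE\sigma_\chi^4+o(1).
\]
The error is uniform in $\chi$, because the sequence of selections is arbitrary. Average over deterministic selections in which each vertex is kept independently with probability $q$. This yields
\[
cq\sum_u\dE\zeta_u\le\tfrac32q^2\,\dE(\tr\br M)^2+\tfrac32q\,\dE\sum_u(\tr Q_u)^2+o(1).
\]
The middle term tends to zero by the assumptions. Letting $n\to\infty$ and then $q\to0$, we find that $\sum_u\dE\zeta_u\to0$. As $e$ is arbitrary,
\begin{equation}\label{lind}
\sum_u\dE\big[|\xi_u|^2;|\xi_u|>\tau\big]\longrightarrow0\qquad(\tau>0).
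\end{equation}

\emph{Step 2: lines of descent.} For any selection, $(e\cdot M^\chi)\tr\br{M^\chi}$ is uniformly integrable by the Cauchy--Schwarz inequality. By (MN), its expectation tends to zero. Apply this to the selections $1$, $\chi$ and $1-\chi$, where $\chi_u$ indicates that $e\cdot P_v>\tau$ for some $v<u$. Subtracting, we get
\begin{equation}\label{cross}
\dE\big[(e\cdot M^{1-\chi})\tr\br{M^\chi}\big]+\dE\big[(e\cdot M^\chi)\tr\br{M^{1-\chi}}\big]\longrightarrow0 .
\end{equation}
Expand both terms as sums over pairs $(u,v)$, with $u$ indexing the martingale and $v$ the bracket. By (\ref{cond}), only pairs with $u<v$ contribute. For these pairs $\chi_u(1-\chi_v)=0$, so the second term vanishes. If $\chi_v=1$, then $\sum_{u<v}(1-\chi_u)\,e\cdot\xi_u=e\cdot P_w$, where $w$ is the first ancestor of $v$ with $e\cdot P_w>\tau$. The first term is therefore at least $\tau\,\dE\tr\br{M^\chi}$.

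Letting $e$ range over the coordinate vectors and their opposites, we conclude that
\[
\sum_u\dE\big[|\xi_u|^2;P_{u^-}^*>\tau\big]\longrightarrow0\qquad(\tau>0).
\]
Finally, $P_u^*>2\tau$ forces $P^*_{u^-}>\tau$ or $|\xi_u|>\tau$. With (\ref{lind}), this proves (L).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corTree}]
We have $\dE X_{u^-}^2=v(|u|)$, where $v(k)=\sum_{j<k}\vartheta_n^{2j}$. Put $B_n^2=\sum_uv(|u|)$ and $\xi_u=X_{u^-}\veps_u/B_n$. The function $v$ increases and $v(k)/k$ decreases, so $B_n^2\ge h_n^{-1}v(h_n)\sum_u|u|$. Burkholder's inequality along a line gives $\|P_u^*\|_4^2\le Ch_nv(h_n)/B_n^2$. Since $\|\xi_u\|_4^2=3v(|u|)/B_n^2$,
\[
\dE\Lambda_n(\tau)\le\tau^{-2}\sum_u\|\xi_u\|_4^2\|P_u^*\|_4^2\le\frac{Ch_n^2}{\tau^2\sum_u|u|}\longrightarrow0 .
\]
The bracket is a nonnegative quadratic form in Gaussian variables, with mean one. Hence it is tight, and $\dE e^{-x\br{M_n}}\le(1+2x)^{-1/2}$ shows that its inverse is tight. Theorem~\ref{thLF}(a) applies.
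\end{proof}

\section{Proof of Theorem~\ref{thSN}}\label{pf2}

By scaling, assume that $\tau=1/8$. We may also assume that $K\ge10^4$. Let $(\xi'_u)$ be given by Lemma~\ref{lemTrunc}, so that $R'\le1/2$, and let $\Sigma=\rI+\br{M'}$. Define
\[
\Phi(m,s)=\big(\varphi(s^{-1/2}m)-\dE\varphi(G)\big)g(s).
\]
Since $\varphi$ has compact support, Lemma~\ref{lemRoot} gives
\begin{equation}\label{lip}
|D\Phi(m,s)[z]|\le C|z|_s .
\end{equation}

Let $\Omega$ be the event on which neither of the two events in (\ref{bound}) occurs. On $\Omega$, by (\ref{mink}),
\[
\big|(x^t\Sigma x)^{1/2}-(x^t\br Mx)^{1/2}\big|\le2|x|\le16K^{-1/2}(x^t\br Mx)^{1/2}.
\]
In particular $\frac12\br M\preceq\Sigma\preceq2\br M$. Integrating (\ref{lip}) along the segment from $(M,\br M)$ to $(M',\Sigma)$, we obtain
\begin{equation}\label{compare}
\dE\big[|\Phi(M,\br M)-\Phi(M',\Sigma)|;\Omega\big]\le CK^{-1/2}\,\dE\big[1+|M-M'|;\Omega\big]\le CK^{-1/2}.
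\end{equation}

Put $q(s)=\tr(s^{-1})(1+\log\det s)^\beta$ for $s\succeq\rI$. There is a constant $C_0$ such that $q(\Sigma)\le C_0/K$ on $\Omega$. Choose a smooth $\psi:\dR\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and let
\[
k(s)=\psi\big(\log(Kq(s)/C_0)\big).
\]
Then $k(\Sigma)=1$ on $\Omega$. With $\alpha=\beta/2>1$, we have $\|s^{-1/2}\|\le CK^{-1/2}\kappa(s)$ on the support of $k$.

Let $f$ be the solution of Stein's equation $\Delta f-w\cdot\nabla f=\varphi-\dE\varphi(G)$ given in Lemma~\ref{lemStein}, and set
\[
F(m,s)=g(s)\,k(s)\,s^{-1/2}\nabla f(s^{-1/2}m).
\]
This is a gradient in $m$, so $H=D_mF$ is symmetric. By Lemmas~\ref{lemRoot} and~\ref{lemStein}, the derivatives of order at most five of $g$, $k$ and $\nabla f(s^{-1/2}m)$ are bounded by $C\prod_i|z_i|_s$. Those of $s^{-1/2}$ are bounded by $C\|s^{-1/2}\|\prod_i|z_i|_s$. Hence $\|F\|_5\le CK^{-1/2}$.

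Stein's equation reads $k(s)\Phi(m,s)=\tr(sH(m,s))-m\cdot F(m,s)$. Proposition~\ref{prIBP} therefore gives
\[
\big|\dE[k(\Sigma)\Phi(M',\Sigma)]\big|\le\dE|\tr H(M',\Sigma)|+C\|F\|_5\le CK^{-1/2}.
\]
Since $\Phi$ is bounded, this and (\ref{compare}) prove (\ref{bound}).

For the last assertion, take $g=1$ and $\tau=Lr_n$, and use Lemma~\ref{lemR}. Let $n\to\infty$, and then $K,L\to\infty$. \qed

\section{Proof of Theorem~\ref{thBAR}}\label{pf3}

Set $z_n=1$ in cases (i) and (ii). In all cases, $x_n=N_n/(n^2z_n^7)$ tends to infinity in probability on $\cE$. Lemma~\ref{lemUpper} gives $\dE[R_n^2]=O(n^2z_n^4)$ and $\tr S_n=O_\dP(N_nz_n^2)$ on $\cE$. Lemma~\ref{lemLower} then gives $N_n/z_n^2=O_\dP(\lambda_{\min}(S_n))$ on $\cE$. With $r_n=nz_n^2$, the ratio $\lambda_{\min}(S_n)/r_n^2$ is thus at least of order $x_nz_n$, and $\lambda_{\max}(S_n)/r_n^2$ is at most of order $x_nz_n^5$. Hence (\ref{eig}) holds on $\cE$, with $\beta=3$.

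It remains to handle the conditioning. Let $\Phi$ be as in Section~\ref{pf2}, with value $0$ at singular matrices. Fix $m\ge p$ and an event $\cE'\in\sigma(\omega_k:k<2^m)$ of positive probability. Merge the cells $k<2^m$ into a single root that carries $(\omega_k)_{k<2^m}$ and a zero term. Under $\dP(\cdot|\cE')$, the terms $\xi_k$ with $2^m\le k<2^n$ form a branching martingale. Its sum is $M_n-M_m$, its bracket is $\Gamma\otimes(S_n-S_m)$, and its line sums are bounded by $2R_n$. Apply (\ref{bound}) with $\tau=Lr_n$, together with Lemma~\ref{lemR}. Letting $n\to\infty$ and then $K,L\to\infty$, we get
\[
\limsup_n\big|\dE\big[\Phi(M_n-M_m,\Gamma\otimes(S_n-S_m));\cE'\big]\big|\le C\,\dP(\cE'\setminus\cE).
\]
On $\cE$ we have $\lambda_{\min}(S_n)\to\infty$ in probability. By (\ref{lip}), restoring $M_m$ and $S_m$ has a vanishing effect there. Therefore
\[
\limsup_n\big|\dE[\Phi(M_n,\Gamma\otimes S_n);\cE]\big|\le C\,\dP(\cE\triangle\cE').
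\]
The right side can be made arbitrarily small by the choice of $m$ and $\cE'$, so the left side is zero.

From now on we work under $\dP(\cdot|\cE)$. Taking $g=1$ shows that
\[
W_n=(\Gamma\otimes S_n)^{-1/2}M_n=(\Gamma^{-1/2}\otimes S_n^{1/2})(\wh\theta_n-\theta)\liml\cN(0,\rI_{2p+2}).
\]
In particular, $\wh\theta_n$ is consistent. Next, let $c'=(\Gamma\otimes\rI_{p+1})c$ and $e(s)=s^{-1/2}c'/|s^{-1/2}c'|$. By Lemma~\ref{lemRoot}, every smooth function of $e(s)$ is a multiple of a regular function. Hence $W_n$ is asymptotically independent of the unit vector $e(\Gamma\otimes S_n)$, and their inner product converges to $\cN(0,1)$. This inner product is the statistic in (\ref{tstat}), with $\Gamma$ in place of $\wh\Gamma_n$.

Finally, $\delta_k$ is a function of $(\omega_j)_{j<k}$. By optional skipping, the $V_k$ with $\delta_k=1$, read in increasing order, form an initial segment of an i.i.d.\ sequence. Hence $N_n^{-1}\sum_{k\in\dD_n}V_kV_k^t\to\Gamma$. This matrix differs from $\wh\Gamma_n$ by $O(|W_n|^2/N_n)$. So $\wh\Gamma_n\limp\Gamma$, and (\ref{wald}) and (\ref{tstat}) follow. \qed

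\appendix
\section{On the square root and Stein's equation}

\begin{Lemma}\label{lemRoot}
Let $j\ge1$, $z_i=(x_i,y_i)$ and $\Pi=\prod_{i\le j}|z_i|_s$. With all derivatives taken in the directions $z_1,\dots,z_j$,
\[
\big\|(D^js^{-1/2})\,s^{1/2}\big\|\le C_j\Pi,\qquad|D^j(s^{-1/2}m)|\le C_j(1+|s^{-1/2}m|)\,\Pi .
\]
The $j$th derivatives of $\log\det s$, of $\log\tr s^{-1}$ and of $s^{-1/2}c/|s^{-1/2}c|$, for $c\ne0$, are bounded by $C_j\Pi$.
\end{Lemma}
\begin{proof}
The case $j=1$ of the first bound is a relative perturbation estimate for the square root, of the kind found in \cite{Ma}. Let $r=s^{1/2}$. We show by induction that $\|r^{-1}D^jr\|\le C_j\Pi$. Differentiating $r^2=s$ gives
\[
r\,(D^jr)+(D^jr)\,r=E,\qquad E=D^js-\sum_{\emptyset\ne J\subsetneq\{1,\dots,j\}}(D^Jr)(D^{J^c}r).
\]
The induction hypothesis and the symmetry of the $D^Jr$ give $\|r^{-1}Er^{-1}\|\le C\Pi$. In a basis of eigenvectors of $r$, with eigenvalues $r_k$,
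\[
(r^{-1}D^jr)_{kl}=\frac{r_l}{r_k+r_l}\,(r^{-1}Er^{-1})_{kl}.
\]
This completes the induction.

The matrix $(D^jr^{-1})r$ is a signed sum of products of factors $r^{-1}D^Jr$, which gives the first bound. The second follows by Leibniz's rule. The first bound also shows that $D^j(r^{-1}c)=O(|r^{-1}c|\Pi)$, and $\tr s^{-1}$ is the sum of $|r^{-1}c|^2$ over an orthonormal basis. The chain rule handles the last two functions. For $\log\det s$, differentiate $\tr(s^{-1}y_1)$ repeatedly.
\end{proof}

\begin{Lemma}\label{lemStein}
For $\varphi\in C_c^\infty(\dR^d)$, the equation $\Delta f-w\cdot\nabla f=\varphi-\dE\varphi(G)$ has a smooth solution such that $|\nabla^jf(w)|\le C_j(1+|w|)^{-j}$ for all $j\ge1$.
\end{Lemma}
\begin{proof}
The standard solution given by the Ornstein--Uhlenbeck semigroup \cite{Go} satisfies
\[
\nabla^jf(w)=-\int_0^1t^{j-1}\,\dE\nabla^j\varphi\big(tw+\sqrt{1-t^2}\,G\big)\,dt .
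\]
As $\varphi$ has compact support, the expectation is $O((1+t|w|)^{-j-1})$. Integration in $t$ gives the bound.
\end{proof}

\section{On the design matrix}

\begin{Lemma}\label{lemUpper}
In the three cases of Theorem~\ref{thBAR}, with $z_n=1$ in {\rm(i)} and {\rm(ii)}, we have $\dE[R_n^2]=O(n^2z_n^4)$, and $\tr S_n=O_\dP(N_nz_n^2)$ on $\cE$.
\end{Lemma}
\begin{proof}
In case (iii), $|Y_k|+|V_k|\le CZ_n$ for $k\in\dD_n$. So $R_n\le CnZ_n^2$ and $\tr S_n\le CN_nZ_n^2$, which suffices.

Put $V_l=0$ for $l<2^{p-1}$. In case (i), iterating (\ref{bar}) and using the Cauchy--Schwarz inequality, we find $\varrho_1<1$ such that
\begin{equation}\label{Ybound}
|Y_k|^2\le C\Big(1+\sum_{j\ge1}\varrho_1^j\,|V_{[k/2^j]}|^2\Big)\qquad(k\in\dD_n).
\end{equation}
In case (ii) the same bound holds trivially, since $Y_k$ is bounded on $\dD_n$. Hence $R_n\le C(n+\Xi_n)$, where $\Xi_n$ is the largest sum of $|V_k|^2$ along one of the lines in $\{1,\dots,2^n-1\}$. A union bound gives $\dP(\Xi_n>x)\le C^ne^{-\gamma x}$. So $\dE[R_n^2]=O(n^2)$.

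To bound the trace, use the inequality $\gamma|V_l|^2\le j+e^{-j}e^{\gamma|V_l|^2}$. A cell has $2^j$ descendants at distance $j$, and the ancestors $l\ge2^{p-1}$ of a cell of $\dD_n$ lie in $\dD_n$. Therefore
\[
\gamma\sum_{k\in\dD_n}|V_{[k/2^j]}|^2\le jN_n+(2/e)^j\sum_{l\in\dD_n}e^{\gamma|V_l|^2}.
\]
The last sum is $O(N_n)$ a.s., by optional skipping and the strong law of large numbers. Summing (\ref{Ybound}) over $\dD_n$ gives $\tr S_n=O(N_n)$.
\end{proof}

The next lemma says that no selection rule can make the design degenerate. It holds for every $\theta$.

\begin{Lemma}\label{lemLower}
Under {\rm(H.1)} and {\rm(H.2)}, there is $c>0$ such that
\[
\dP\big(N_n\ge n^2,\ \lambda_{\min}(S_n)<cN_n^2/\tr S_n\big)\longrightarrow0 .
\]
\end{Lemma}
\begin{proof}
Fix a unit vector $x\in\dR^p$, a real $t$ and $\eta>0$. Call a label $j$ \emph{close} if $|x\cdot\dX_j-t|\le\eta$. Call $k\ge2^{p-1}$ \emph{bad} if one of its $2^p$ descendants at distance $p$ is close, whether or not that descendant is born.

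For such a descendant $j$, the vector $\dX_j$ is the sum of an $\cA_k$-measurable vector and a unitriangular transform of $(\veps_j,\dots,\veps_{[j/2^{p-1}]})$. These $p$ variables are independent, atomless and independent of $\cA_k$. Only finitely many transforms occur, so one of the variables enters $x\cdot\dX_j$ with a coefficient bounded away from zero. A continuous distribution function is uniformly continuous. Hence, with $\nu=2^{p+3}$, we can choose $\eta$ independently of $x$, $t$ and $k$ so that
\[
\dP(k\text{ is bad}\,|\cA_k)\le e^{-\nu}.
\]

Given $\cA_k$, this event depends only on the $\omega_l$ in the block formed by $k$ and its descendants at distance less than $p$. If $k$ runs through the generations in one residue class modulo $p$, these blocks are disjoint and can be revealed in increasing order of $k$. The product of the factors $\exp(\delta_k(\nu\ind_{\{k\text{ bad}\}}-\log2))$ is then a supermartingale. Let $B_n$ be the number of bad cells in $\dD_n$. H\"older's inequality over the $p$ classes gives
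\[
\dE\exp\big((\nu B_n-N_n\log2)/p\big)\le1 .
\]
Apart from at most $4^p$ exceptions, each close cell of $\dD_n$ has a bad ancestor in $\dD_n$ at distance $p$. If $N_n\ge4^{p+1}$ and at least half of the cells of $\dD_n$ are close, then $B_n\ge2^{-p-2}N_n$, so $\nu B_n-N_n\log2\ge N_n$. For large $n$, this happens together with $N_n\ge n^2$ with probability at most $e^{-n^2/p}$.

For a suitable constant $L$, we have $\max_{k<2^n}|\dX_k|\le L^n$ with probability tending to one. Take a union bound over an $(\eta L^{-n}/4)$-net of unit vectors $x$ and an $(\eta/4)$-net of $t\in[-L^n,L^n]$. There are $e^{O(n)}$ pairs. Let $\overline\dX$ be the mean of $\dX_k$ over $\dD_n$. Outside an event of vanishing probability, $N_n\ge n^2$ implies
\[
\sum_{k\in\dD_n}\big(x\cdot(\dX_k-\overline\dX)\big)^2\ge\eta^2N_n|x|^2/8\qquad\text{for all }x\in\dR^p .
\]
For $y=(x_0,x^t)^t$, it follows that
\[
y^tS_ny\ge c_1N_n\big((x_0+x\cdot\overline\dX)^2+|x|^2\big)\ge\frac{c_1N_n|y|^2}{2(1+|\overline\dX|^2)},
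\]
with $c_1=1\wedge(\eta^2/8)$. Finally, $1+|\overline\dX|^2\le\tr S_n/N_n$.
\end{proof}

\section{On the optimality of the threshold}

We prove Proposition~\ref{prSharp}. Here $X_k=\veps_k$ for $k\ge2$. Call a cell \emph{protected} if its label is less than $2^m$, or has the form $2^jl$ with $j\ge0$ and $2^m\le l<2^{m+1}$. Protected cells always divide. Any other cell that is born divides if and only if its trait is positive.

Let $D_j$ be the number of dividing cells in generation $j$, and let $U_j=2^{-1/2}\sum_{k\in\dD_j}(\veps_{2k}+\veps_{2k+1})$. Put $\nu=2^{m-1}$. For $j\ge m$, the variable $D_{j+1}-2^m$ is conditionally binomial with parameters $2D_j-2^m$ and $1/2$. Thus $D_j-2^m$ is a critical branching process with immigration, a setting in which non-normal limits are classical \cite{WW}. The increment of $(D_j,U_j)$ has conditional mean $(\nu,0)$ and conditional covariance matrix
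\[
D_j\begin{pmatrix}1/2&1/\sqrt\pi\\1/\sqrt\pi&1\end{pmatrix}+O(1).
\]
Its conditional fourth moment is $O(D_j^2)$.

We use the diffusion approximation theorem \cite[Theorem 7.4.1]{EK}: convergence of the drift and covariance characteristics, negligible jumps and uniqueness for the limiting martingale problem imply weak convergence. It shows that $n^{-1}(D_{[nt]},U_{[nt]})$ converges to the solution, started at zero, of
\[
d\cZ_t=\nu\,dt+\sqrt{\cZ_t/2}\,dB_t,\qquad d\mathcal U_t=\sqrt{\cZ_t}\,\big(r\,dB_t+\sqrt{1-r^2}\,dB'_t\big).
\]
Here $r=\sqrt{2/\pi}$, and $B,B'$ are independent Brownian motions. Consequently $N_n/n^2\liml\cI_m=\int_0^1\cZ_t\,dt>0$, and
\[
\frac{U_n}{\sqrt{N_n}}\liml rT+\sqrt{1-r^2}\,G,\qquad T=\frac{\sqrt2\,(\cZ_1-\nu)}{\sqrt{\cI_m}},
\]
where $G$ is $\cN(0,1)$ and independent of $T$. The variable $\cI_m$ has mean $\nu/2$ and variance $O(\nu)$, which gives the last assertion of the proposition.

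The affine transform formula for $\cZ$ reads
\[
\dE e^{-\mu\cZ_1-\lambda\cI_m}=\exp\Big(-\nu\int_0^1\psi(t)\,dt\Big),\qquad\psi'=\lambda-\psi^2/4,\quad\psi(0)=\mu .
\]
For $\lambda>0$ and $t>0$, we have $\partial_\mu\psi(t)=\exp(-\frac12\int_0^t\psi)<1$. Differentiating at $\mu=0$ gives $\dE[(\cZ_1-\nu)e^{-\lambda\cI_m}]<0$. If $T$ is integrable, integration against $\lambda^{-1/2}d\lambda$ shows that $\dE T<0$. So $T$ is not standard normal. By characteristic functions, neither is the limit of $U_n/\sqrt{N_n}$.

Only $O(n)$ cells of $\dD_n$ are protected. The traits of the others are the positive terms of an i.i.d.\ standard normal sequence. Hence $S_n/N_n$ converges in probability to $\left(\begin{smallmatrix}1&r\\r&1\end{smallmatrix}\right)$. With $c=2^{-1/2}(1,0,1,0)^t$ and $W_n=(\rI_2\otimes S_n^{1/2})(\wh\theta_n-\theta)$, we have
\[
U_n/\sqrt{N_n}=\big(\rI_2\otimes(S_n/N_n)^{1/2}\big)c\cdot W_n .
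\]
The vector multiplying $W_n$ converges to a deterministic unit vector. If $W_n$ converged in law to $\cN(0,\rI_4)$, then $U_n/\sqrt{N_n}$ would converge to $\cN(0,1)$, a contradiction. \qed

\end{document}
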